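\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title[Arbitrary embedded eigenvalues]{On perturbed periodic Schr\"odinger operators with arbitrary resonant embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic Schr\"odinger operators, embedded eigenvalues, resonance, squared Floquet solutions, moment problem.}
\thanks{{\em 2020 Mathematics Subject Classification.} Primary: 47E05. Secondary: 34L05}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

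\begin{document}

\begin{abstract}
We study the half-line operator
\[
Hu=-u''+V_0u+Vu
\]
with a real $1$-periodic background $V_0$ and a decaying perturbation $V$. Lyu and Yang proved that a finite (or countable) set $S$ inside the spectral bands can be turned into eigenvalues, with prescribed boundary conditions, by a perturbation with $V(x)=\frac{O(1)}{1+x}$ (or $\abs{V(x)}\le\frac{h(x)}{1+x}$, where $h$ tends to infinity as slowly as we please), provided that the resonances in $S$ are of two special kinds. We give a short and elementary proof of this result, based on the linear independence of squared Floquet solutions. The proof needs no assumption on the resonances in $S$, and it produces a smooth $V$.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_0\in L^1_{loc}(\R)$ be real and $1$-periodic. This paper is concerned with the equation
\begin{align}\label{perturbed}
Hu=-u''+V_0u+Vu=Eu,\qquad x\ge 0,
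\end{align}
where $V$ is real and tends to zero at infinity. We regard it as a perturbation of
\begin{align}\label{periodic}
H_0u=-u''+V_0u=Eu.
\end{align}
The operators $H$ and $H_0$ have the same essential spectrum, which is a union of bands. No eigenvalue can lie inside a band when $V(x)=\frac{o(1)}{1+x}$ (\cite{Kato,LO}), whereas the example of von Neumann and Wigner \cite{vNW} shows that this can happen when $V(x)=\frac{O(1)}{1+x}$. The question is which sets of embedded eigenvalues can be produced at, or arbitrarily near, this rate of decay.

For $V_0=0$, Naboko \cite{Na} embedded countable sets subject to a rational independence condition, and Simon \cite{Si} embedded arbitrary countable sets of positive energies. Explicit formulas for finitely many eigenvalues can be found in \cite{RUU}.

For $V_0\neq0$, the known constructions are obstructed by resonances. Two energies are called resonant if their quasimomenta are equal or add up to $\pi$. A perturbation tuned to make one solution decay may then make the other grow. Kiselev, Remling and Simon \cite{KRS} assumed rationally independent quasimomenta. Liu and Ong \cite{LO}, using the gluing method of Jitomirskaya and Liu \cite{JL}, assumed only that there are no resonances and that no quasimomentum equals $\frac{\pi}{2}$. Liu and Lyu \cite{LL} treated resonant pairs for perturbations of the free discrete operator. The closest work to ours is that of Lyu and Yang \cite{LY}. Their assumption \textbf{A1} admits the quasimomentum $\frac\pi2$ and two kinds of resonant groups: a pair in a single band, and a group lying in bands whose indices are large and far apart. Following an idea of Kiselev \cite{Ki}, they define $V$ by a nonlinear system for the Pr\"ufer angles. They then estimate the interactions between the energies case by case, by means of quantitative high energy asymptotics and bounds for oscillatory integrals.

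We prove the two main theorems of \cite{LY} without assumption \textbf{A1} (Theorems \ref{finite} and \ref{countable}), and without any of these tools. To first order, the effect of $V$ on the amplitude of a solution at the energy $E_j$ is determined by the moment $\int V\varphi_j^2$, where $\varphi_j$ is the Floquet solution. The functions $\varphi_j^2$, $\bar\varphi_j^2$ belonging to distinct energies are linearly independent, whether or not the energies are resonant. Hence finitely many moments can be prescribed at will on a block of fixed length, and we prescribe them so that all the amplitudes decrease together. Placing such blocks one after another gives $V$. Resonances never enter the argument.

Several ingredients are borrowed. The Pr\"ufer variables are those of \cite{KRS}. The Wronskian identity in Lemma \ref{independence} is the classical one behind the orthogonality relations for squared eigenfunctions; see \cite[Chapter 2]{PT}. Simon \cite{Si} used the linear independence of squared solutions, for $V_0=0$, to adjust finitely many boundary phases on a compact interval; here it is used on every block, to create the decay itself. Bringing in the energies one at a time goes back to \cite{Na,Si}, and piecewise constructions were used in \cite{JL,LO}. Apart from the existence of Floquet solutions, everything we need is proved below.

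Section 2 fixes the Floquet solutions and states the main results. Section 3 derives the Pr\"ufer equations. In Section 4 we solve the moment problem, and in Section 5 we build the perturbations and prove the theorems.

\section{Floquet solutions and main results}

We write $W(f,g)=fg'-f'g$ for the Wronskian. Let $D(E)$ be the trace of the monodromy matrix of \eqref{periodic}. The union of the open bands is
\[
\sigma_{ess}^\circ=\{E\in\R:\abs{D(E)}<2\}.
\]
For $E\in\sigma_{ess}^\circ$, the monodromy matrix has the eigenvalues $e^{\pm ik}$ with $k\in(0,\pi)$, so \eqref{periodic} has a nontrivial solution with $\varphi(x+1)=e^{ik}\varphi(x)$ (see \cite[Chapter 1]{BES}). Since $e^{ik}\neq e^{-ik}$, the solutions $\varphi$ and $\bar\varphi$ are linearly independent, and $W(\bar\varphi,\varphi)=2i\im(\bar\varphi\varphi')$ is a nonzero constant. Rescaling $\varphi$, and replacing $(\varphi,k)$ by $(\bar\varphi,-k)$ if necessary, we arrange that
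\begin{align}\label{floquet}
\varphi(x+1)=e^{ik}\varphi(x),\qquad k\in\R,\qquad \im(\bar\varphi\varphi')=1.
\end{align}
In particular, $\varphi$ has no zeros, and $\abs{\varphi}$ and $\abs{\varphi'}$ are continuous, $1$-periodic and hence bounded.

Our main results are the following. As usual, the condition $\frac{u'(0)}{u(0)}=\tan\frac\pi2$ means $u(0)=0$.

\begin{theorem}\label{finite}
Let $E_1,\dots,E_K$ be finitely many distinct points of $\sigma_{ess}^\circ$, and let $\xi_1,\dots,\xi_K\in[0,\pi]$. Then there is a real $V\in C^\infty[0,\infty)$ with
\[
V(x)=\frac{O(1)}{1+x}\quad\text{as }x\to\infty,
\]
such that for $j=1,\dots,K$ the equation $Hu=E_ju$ has a nontrivial solution $u_j\in L^2(0,\infty)$ satisfying
\begin{align}\label{bc}
\frac{u_j'(0)}{u_j(0)}=\tan\xi_j.
\end{align}
\end{theorem}

\begin{theorem}\label{countable}
Let $E_1,E_2,\dots$ be distinct points of $\sigma_{ess}^\circ$, and let $\xi_1,\xi_2,\ldots\in[0,\pi]$. Let $h$ be a positive function on $(0,\infty)$ with $h(x)\to\infty$ as $x\to\infty$. Then there is a real $V\in C^\infty[0,\infty)$ with $V(x)=o(1)$ as $x\to\infty$ and
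\begin{align}\label{hbound}
\abs{V(x)}\le\frac{h(x)}{1+x}\quad\text{for all }x>0,
\end{align}
such that for every $j$ the equation $Hu=E_ju$ has a nontrivial solution $u_j\in L^2(0,\infty)$ satisfying \eqref{bc}.
\end{theorem}

\begin{remark}
The proofs use only that the $E_j$ are distinct and that each has a solution satisfying \eqref{floquet}. Such a solution also exists at a point where two bands touch. There the monodromy matrix is $\pm I$, and we may take $\varphi(0)=1$, $\varphi'(0)=i$. Both theorems therefore hold for energies anywhere in the topological interior of $\sigma_{ess}(H_0)$.
\end{remark}

From now on, $\varphi_j$ and $k_j$ denote a solution and a number satisfying \eqref{floquet} for $E=E_j$.

\section{Modified Pr\"ufer transformation}

The following lemma is the transformation of \cite{KRS}, with the phase of $\varphi$ kept separate from the angle.

\begin{lemma}\label{prufer}
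Let $V$ be real and continuous, let $\varphi$ be a solution of \eqref{periodic} satisfying \eqref{floquet}, and let $u$ be a nontrivial real solution of \eqref{perturbed} with the same $E$. Then $W(\bar\varphi,u)=Re^{i\theta}$ with $C^1$ functions $R>0$ and $\theta\in\R$, and
\begin{align}
\abs{u}&\le R\abs{\varphi},\label{ubound}\\
(\ln R)'&=\tfrac12V\im\big(e^{2i\theta}\varphi^2\big),\label{Req}\\
\abs{\theta'}&\le\abs{V}\abs{\varphi}^2.\label{thetaeq}
\end{align}
\end{lemma}

\begin{proof}
Put $\rho=\bar\varphi u'-\bar\varphi'u$. By \eqref{floquet} and the two differential equations,
\[
u=\im(\rho\varphi),\qquad \rho'=Vu\bar\varphi.
\]
If $\rho$ vanished at a point, then $u$ and $\bar\varphi u'$ would vanish there, and $u$ would be trivial. Thus we can write $\rho=Re^{i\theta}$, and \eqref{ubound} follows. With $\psi=e^{i\theta}\varphi$ we have $u=R\im\psi$, so
\[
(\ln R)'+i\theta'=\frac{\rho'}{\rho}=V\bar\psi\im\psi.
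\]
The real part is \eqref{Req}, and the imaginary part gives \eqref{thetaeq}.
\end{proof}

\section{Moments of squared Floquet solutions}

In this section we fix finitely many distinct energies $E_1,\dots,E_n\in\sigma_{ess}^\circ$.

\begin{lemma}\label{independence}
If $a_1,\dots,a_n\in\C$ and
\begin{align}\label{relation}
\sum_{l=1}^n\big(a_l\varphi_l^2+\bar a_l\bar\varphi_l^2\big)=0\quad\text{on }(0,\infty),
\end{align}
then $a_1=\dots=a_n=0$.
\end{lemma}

\begin{proof}
Fix $j$ and put $f=\bar\varphi_j$. If $g$ is $\varphi_l$ or $\bar\varphi_l$ with $l\neq j$, then $W(f,g)'=(E_j-E_l)fg$, and therefore
\[
W(f^2,g^2)=2fg\,W(f,g)=\frac{\big(W(f,g)^2\big)'}{E_j-E_l}.
\]
This is the derivative of a bounded function. For $l=j$ we have instead
\[
W(f^2,\bar\varphi_j^2)=0,\qquad W(f^2,\varphi_j^2)=2\abs{\varphi_j}^2W(\bar\varphi_j,\varphi_j)=4i\abs{\varphi_j}^2.
\]
Applying $W(f^2,\cdot)$ to \eqref{relation} and integrating, we find
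\[
a_j\int_0^x\abs{\varphi_j(t)}^2dt=O(1)\quad\text{as }x\to\infty.
\]
Since $\abs{\varphi_j}^2$ is positive and periodic, $a_j=0$.
\end{proof}

\begin{lemma}\label{moments}
There are an integer $L\ge1$ and a constant $A>0$ with the following property. For every integer $m\ge0$ and all $w_1,\dots,w_n\in\C$ of modulus one, there is a real $v\in C_c^\infty(m,m+L)$ with $\abs{v}\le A$ and
\begin{align}\label{momenteq}
\int_m^{m+L}v(x)\varphi_j(x)^2dx=w_j,\qquad j=1,\dots,n.
\end{align}
\end{lemma}

\begin{proof}
Consider the $\R$-linear map
\[
\Phi:C_c^\infty((0,\infty);\R)\to\C^n,\qquad \Phi(v)=\Big(\int_0^\infty v\varphi_j^2\,dx\Big)_{j=1}^n.
\]
It is onto. Otherwise its range would be annihilated by a functional $z\mapsto\re\sum_la_lz_l$ with $(a_1,\dots,a_n)\neq0$. This would give \eqref{relation} and contradict Lemma \ref{independence}.

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and choose $p_l,q_l$ with $\Phi(p_l)=e_l$ and $\Phi(q_l)=ie_l$. Take $L$ so large that these $2n$ functions are supported in $(0,L)$, and let $A=\sum_l(\|p_l\|_\infty+\|q_l\|_\infty)$. Given $m$ and $w_1,\dots,w_n$, write $e^{-2ik_lm}w_l=\alpha_l+i\beta_l$ with $\alpha_l,\beta_l\in[-1,1]$, and set
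\[
v(x)=\sum_{l=1}^n\big(\alpha_lp_l(x-m)+\beta_lq_l(x-m)\big).
\]
Then $\abs{v}\le A$, and \eqref{momenteq} holds because $\varphi_j(x+m)^2=e^{2ik_jm}\varphi_j(x)^2$.
\end{proof}

\section{Construction of the perturbations}

We define $V$ from left to right. On the interval where $V$ is already known, let $u_j$ be the solution of $Hu=E_ju$ with
\[
u_j(0)=\cos\xi_j,\qquad u_j'(0)=\sin\xi_j,
\]
and let $R_j,\theta_j$ be its Pr\"ufer variables with respect to $\varphi_j$. Thus \eqref{bc} holds whatever $V$ is, and we only have to make the $R_j$ decay. The next proposition does this on one block.

\begin{proposition}\label{block}
There are an integer $L_n\ge1$ and a constant $C_n>0$, depending only on $V_0$ and $E_1,\dots,E_n$, with the following property. Let $m\ge C_n$ be an integer, and suppose that $V$ is given on $[0,m]$, is real and continuous there, and vanishes at $m$. Then $V$ can be continued to $[m,m+L_n]$ by a real function in $C_c^\infty(m,m+L_n)$ so that, for all $j\le n$ and $x\in[m,m+L_n]$,
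\begin{align}
\abs{V(x)}&\le\frac{C_n}{1+x},\label{size}\\
xR_j(x)&\le4mR_j(m),\label{inside}\\
(m+L_n)R_j(m+L_n)&\le mR_j(m).\label{decay}
\end{align}
\end{proposition}

\begin{proof}
Take $L$ and $A$ from Lemma \ref{moments}, and put
\[
L_n=L,\qquad B=1+AL\max_{j\le n}\|\varphi_j\|_\infty^2,\qquad C_n=\max\{16B^2L,\,8AL\}.
\]
Let $v$ be the function given by that lemma for $w_j=-ie^{-2i\theta_j(m)}$. These numbers are determined by $V$ on $[0,m]$. On $[m,m+L]$ we define
\[
V=4\varepsilon v,\qquad\text{where }\ \varepsilon=\frac Lm\le\frac1{16B^2}.
\]

Let $x\in[m,m+L]$ and $j\le n$. Since $m\ge16L$, we have $1+x\le2m$. Hence $\abs{V(x)}\le\frac{4AL}{m}\le\frac{8AL}{1+x}$, which proves \eqref{size}. Next, $\int_m^{m+L}\abs{v}\abs{\varphi_j}^2dt\le B$, so \eqref{Req} and \eqref{thetaeq} give
\[
\abs{\ln\frac{R_j(x)}{R_j(m)}}\le2\varepsilon B\le\frac18,\qquad \abs{\theta_j(x)-\theta_j(m)}\le4\varepsilon B.
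\]
The first bound gives $R_j(x)\le2R_j(m)$, and hence \eqref{inside}. The second gives $\abs{e^{2i\theta_j(x)}-e^{2i\theta_j(m)}}\le8\varepsilon B$. Therefore, by \eqref{Req} and \eqref{momenteq},
\begin{align*}
\ln\frac{R_j(m+L)}{R_j(m)}
&=2\varepsilon\im\int_m^{m+L}v(t)e^{2i\theta_j(t)}\varphi_j(t)^2dt\\
&\le2\varepsilon\im\big(e^{2i\theta_j(m)}w_j\big)+2\varepsilon\cdot8\varepsilon B\cdot B\\
&=-2\varepsilon+16B^2\varepsilon^2\le-\varepsilon.
\end{align*}
Since $m+L=m(1+\varepsilon)\le me^{\varepsilon}$, this proves \eqref{decay}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{finite}}]
Choose an integer $T\ge C_K$ and set $V=0$ on $[0,T]$. Apply Proposition \ref{block} with $n=K$ successively at $m=T,\,T+L_K,\,T+2L_K,\dots$. The resulting $V$ is smooth, because it vanishes near each endpoint of a block, and $\abs{V(x)}\le\frac{C_K}{1+x}$ by \eqref{size}. By \eqref{decay}, the quantity $mR_j(m)$ does not increase from one endpoint to the next. Then \eqref{inside} gives $xR_j(x)\le4TR_j(T)$ for all $x\ge T$. By \eqref{ubound}, $u_j(x)=O(1/x)$ as $x\to\infty$, so $u_j\in L^2(0,\infty)$.
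\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{countable}}]
Replacing $h(x)$ by $\min\{h(x),\sqrt{1+x}\}$, we may assume that \eqref{hbound} implies $V(x)=o(1)$. Choose integers $T_1<T_2<\cdots$ such that, for every $n$,
\[
T_n\ge C_n,\qquad h(x)\ge C_n\ \text{ for all }x\ge T_n,\qquad L_n\text{ divides }T_{n+1}-T_n.
\]
Set $V=0$ on $[0,T_1]$. For $n=1,2,\dots$ in turn, cut $[T_n,T_{n+1}]$ into blocks of length $L_n$, and apply Proposition \ref{block} for $E_1,\dots,E_n$ to these blocks from left to right. As before, $V$ is smooth, and \eqref{hbound} follows from \eqref{size} and the choice of $T_n$.

Fix $j$. Every block to the right of $T_j$ was constructed with some $n\ge j$, so \eqref{inside} and \eqref{decay} hold for $R_j$ on all of these blocks. It follows that
\[
xR_j(x)\le4T_jR_j(T_j)\quad\text{for all }x\ge T_j.
\]
By \eqref{ubound}, $u_j(x)=O(1/x)$ as $x\to\infty$. Since $u_j$ is continuous on $[0,T_j]$, we conclude that $u_j\in L^2(0,\infty)$.
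\end{proof}

\end{document}
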